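\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ind}{Ind}

\title{M\"obius functions of flip orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subword complex, increasing flip order, M\"obius function, multi-cluster complex, hypergraphic polytope}

\begin{document}

\begin{abstract}
We determine the M\"obius function and the homotopy type of every interval in the increasing flip order of an arbitrary subword complex. Each open interval is contractible or homotopy equivalent to a sphere, and the roots at its two ends decide which. The same method computes the M\"obius function of every hypergraphic poset, where the homology of an interval can be arbitrary up to a shift in degree.
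\end{abstract}

\maketitle

\section*{Introduction}

Subword complexes were introduced by Knutson and Miller~\cite{KM} in connection with Gr\"obner degenerations of Schubert varieties. Their facets record the ways to find a reduced expression for an element of a Coxeter group inside a fixed word. They have since become a common model for reduced pipe dreams, for triangulations, multitriangulations and pseudotriangulations~\cite{PP,St}, and for the cluster and multi-cluster complexes of finite type~\cite{CLS}. Adjacent facets differ by a flip, and directing each flip from left to right gives the increasing flip order. The Tamari lattices and the Cambrian lattices arise in this way. Every open interval in them is contractible or homotopy equivalent to a sphere, by work of Bj\"orner and Wachs~\cite{BW} and of Reading~\cite{Re}.

Pilaud and Stump~\cite{PS} studied the increasing flip order of a general subword complex on a finite Coxeter group. They labeled the flips so that comparable facets are joined by a unique rising path. When the complex has no double root, which means that every flip is a cover relation, this gives a shelling and determines the M\"obius function. They also showed that the properties behind this computation fail in the presence of double roots~\cite[Remark~5.6]{PS}. To our knowledge, the M\"obius function in that case has remained open. The case includes every multi-cluster complex beyond the cluster complexes themselves. Increasing flip orders need not be lattices~\cite{PS2}, and so they also lie outside the results of Hersh~\cite{He} and of Li and Wang~\cite{LW} on simple polytopes whose graphs are Hasse diagrams of lattices.

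We solve the problem for all subword complexes of all Coxeter groups. For a facet $I$, let $\Asc(I)$ and $\Des(I)$ be the sets of positions of $I$ that can be flipped to the right and to the left, respectively. Theorem~\ref{thm:main} states that an open interval $(I,J)$ is homotopy equivalent to a sphere of dimension $|I\setminus J|-2$ if
\[
 I\setminus J\subseteq\Asc(I),\qquad J\setminus I\subseteq\Des(J),\qquad\text{and}\qquad \Asc(I)\cap\Des(J)=\emptyset,
\]
and that it is contractible otherwise. These spheres can have a dimension that would be impossible in a lattice with the same number of atoms. The $k$th bipartite multi-cluster order of a group of rank $n$ and Coxeter number $h$ has $n$ atoms. Its proper part is nevertheless a homotopy sphere of dimension $kn-2$ as long as $2k\le h$, and it is contractible for all larger $k$.

The proof transfers the M\"obius function of a Boolean lattice to the flip order by summing over the fibers of a poset map. Section~\ref{sec:data} sets up this transfer, Section~\ref{sec:flip} constructs the map, and Section~\ref{sec:intervals} computes its fibers. In Section~\ref{sec:hyper} we apply the same transfer to the hypergraphic posets of Bergeron and Pilaud~\cite{BP}. We express their M\"obius functions as sums over faces of a polytope, and we show that their intervals realize every finite simplicial complex up to iterated suspension.

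\section{Words, Roots, and Posets}\label{sec:data}

We first recall how flips in a subword complex are controlled by roots. Section~\ref{sec:fibers} then collects the facts from poset topology that we need.

\subsection{Subword complexes}

Let $W$ be a Coxeter group, finite or infinite, with length function $\ell$, acting in its geometric representation. Write $\alpha_s$ for the simple root of a generator $s$ and $s_\beta$ for the reflection in a root $\beta$. Every root is positive or negative, and $u(\alpha_s)$ is negative if and only if $\ell(us)<\ell(u)$. The inversion set $\Inv(w)$ of $w\in W$ consists of the positive roots $\beta$ for which $w^{-1}(\beta)$ is negative. For these facts, see~\cite[Chapter~4]{BB}.

Fix a word $Q=(s_1,\dotsc,s_m)$ in the generators and an element $w\in W$. A \emph{facet} is a set $I\subseteq[m]$ of positions such that the letters of $Q$ outside $I$ form a reduced word for $w$. We assume that there is at least one facet. A \emph{face} is a subset of a facet, and the faces form the \emph{subword complex} of $Q$ and $w$.

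For a facet $I$, let $w_I(k)$ be the product, from left to right, of the letters $s_l$ with $l\le k$ and $l\notin I$. The \emph{root function} of Ceballos, Labb\'e, and Stump~\cite{CLS} is
\[
   r_I(k)\ :=\ w_I(k{-}1)(\alpha_{s_k})\qquad (k\in[m]).
\]
It depends only on the part of $I$ to the left of $k$. As $k$ runs over the complement of $I$, the root $r_I(k)$ runs once over $\Inv(w)$.

The following description of flips is known. We include the proof because it is usually stated for finite groups.

\begin{prop}[\cite{CLS,PS}]\label{prop:flip}
Let $I$ be a facet, $i\in I$, and $j\notin I$. The set $J=(I\setminus\{i\})\cup\{j\}$ is a facet if and only if $r_I(i)=\pm r_I(j)$. In that case, the sign is $+$ when $i<j$ and $-$ when $i>j$, and
\[
   r_J(k)=r_I(k)\qquad\text{for $k\le\min(i,j)$ and for $k>\max(i,j)$.}
\]
\end{prop}

\begin{proof}
Put $\beta=r_I(i)$ and $\gamma=r_I(j)$. The product of the letters outside $J$ is $s_\beta s_\gamma w$ if $i<j$, and it is $s_\gamma s_\beta w$ if $i>j$. There are $\ell(w)$ such letters, so $J$ is a facet exactly when $s_\beta=s_\gamma$, that is, when $\beta=\pm\gamma$.

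Suppose that $J$ is a facet. Then $w_I(k)=w_J(k)$ for $k<\min(i,j)$ and for $k\ge\max(i,j)$, which gives the last assertion. If $i<j$, then $\beta=r_J(i)$ is positive, as $i\notin J$. If $i>j$, then $w_I(i{-}1)=w_J(i{-}1)s_i$, and so $\beta=-r_J(i)$ is negative. In both cases $\gamma$ is positive.
\end{proof}

\subsection{The increasing flip order}

The \emph{ascents} and the \emph{descents} of a facet $I$ are the elements of the disjoint sets
\[
  \Asc(I):=\{i\in I\mid r_I(i)\in\Inv(w)\}
  \quad\text{and}\quad
  \Des(I):=\{i\in I\mid r_I(i)\text{ is negative}\}.
\]
By Proposition~\ref{prop:flip}, an ascent $i$ can be exchanged for a unique position $j>i$. Write $I^i$ for the resulting facet. We call $I\to I^i$ the \emph{increasing flip} that \emph{removes} $i$ and \emph{inserts} $j$. Note that $j$ is a descent of $I^i$. Conversely, if $i$ is a descent of $I$, then $-r_I(i)$ is an inversion of $w_I(i{-}1)$, and so $i$ can be exchanged for a unique position $j<i$.

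An increasing flip raises the sum of the positions in a facet. The reflexive and transitive closure of these flips is therefore a partial order on the facets, the \emph{increasing flip order} $\Gamma(Q,w)$.

\subsection{M\"obius functions and fibers}\label{sec:fibers}

Topological statements about a finite poset refer to its order complex, and the empty poset counts as a sphere of dimension $-1$. For $x<y$ in a poset $P$, the value $\mu_P(x,y)$ of the M\"obius function is the reduced Euler characteristic of the open interval $(x,y)$. Quillen's fiber lemma~\cite[Proposition~1.6]{Qu} states that a poset map $f\colon P'\to P$ is a homotopy equivalence if $f^{-1}(P_{\le z})$ is contractible for every $z\in P$. We use it in the following form.

\begin{prop}\label{prop:transfer}
Let $P$ be a finite poset and $x\in P$. Let $\calF$ be a finite poset with minimum $\hat0$, and let $t\colon\calF\to P$ be a poset map with $t^{-1}(x)=\{\hat0\}$. Suppose that
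\begin{equation}\label{eq:hyp}
  \{F\in\calF\mid x<t(F)\le y\}\quad\text{is contractible for every $y>x$.}
\end{equation}
Then for every $y>x$ we have
\[
  (x,y)\ \simeq\ \{F\in\calF\mid x<t(F)<y\}
  \qquad\text{and}\qquad
  \mu_P(x,y)\ =\ \sum_{t(F)=y}\mu_\calF(\hat0,F).
\]
\end{prop}

\begin{proof}
The first claim is the fiber lemma for the restriction of $t$ to the preimage of $(x,y)$. For the second, observe that $\{F\mid t(F)\le y\}$ is an order ideal of $\calF$. Hence $\sum_{t(F)\le y}\mu_\calF(\hat0,F)$ is the negative of the reduced Euler characteristic of the poset in~\eqref{eq:hyp}. This sum is $0$ for $y>x$, and it is $1$ for $y=x$. The sums over the fibers of $t$ thus obey the recursion that defines $\mu_P(x,\cdot)$.
\end{proof}

A simplicial complex $\Delta$ is a \emph{cone} with apex $i$ if $S\cup\{i\}\in\Delta$ for all $S\in\Delta$, including $S=\emptyset$.

\begin{lemma}\label{lem:delete}
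Let $\Delta$ be a cone with apex $i$, and let $\Delta'$ be a subcomplex such that
$\Delta\setminus\Delta'=\{S\mid S_0\subseteq S\subseteq S_1\}$, where $i\in S_0\subseteq S_1$. If $S_0\ne S_1$, then $\Delta'$ is contractible. If $S_0=S_1$, then $\Delta'$ is homotopy equivalent to a sphere of dimension $|S_0|-2$.
\end{lemma}

\begin{proof}
No face of $\Delta'$ contains $S_0$, so $S_1$ is the only maximal face of $\Delta$ containing $S_0$. If $S_0\ne S_1$, then $\Delta$ collapses onto $\Delta'$.

Suppose that $S_0=S_1$, and put $R=S_0\setminus\{i\}$. Any face $S\supseteq R$ of $\Delta$ satisfies $S\cup\{i\}=S_0$, so $R$ is a maximal face of $\Delta'$. If $R=\emptyset$, then $\Delta'=\{\emptyset\}$. Otherwise $\Delta'\setminus\{R\}$ is a cone with apex $i$, and contracting this cone to a point leaves a sphere of dimension $|R|-1$.
\end{proof}

\section{The Flip Order $\Gamma(Q,w)$}\label{sec:flip}

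A set of ascents of a facet $I$ singles out a face, and there is a greatest facet containing that face. This defines a map from a Boolean lattice to $\Gamma(Q,w)$. Maps of this kind were used by Hersh~\cite{He} for simple polytopes, under the name of pseudo-joins, and by McConville~\cite{McC} for the second higher Bruhat order. Here we verify that our map satisfies~\eqref{eq:hyp}.

\subsection{Extreme facets}

Write $I\sd J$ for the symmetric difference of $I$ and $J$. Two facets \emph{agree before $i$} if they contain the same positions less than $i$.

\begin{lemma}\label{lem:difference}
Let $I$ and $J$ be distinct facets.
\begin{enumerate}
\item[$(i)$] If $\min(I\sd J)$ lies in $I$, then it is an ascent of $I$.
\item[$(ii)$] If $\max(I\sd J)$ lies in $J$, then it is a descent of $J$.
\item[$(iii)$] Suppose that $I<J$ and put $i=\min(I\sd J)$. Then $i\in I$, and $i$ is the least position removed along any sequence of increasing flips from $I$ to $J$. All facets in $[I,J]$ agree before $i$.
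\end{enumerate}
\end{lemma}

\begin{proof}
If $i=\min(I\sd J)$ lies in $I$, then $r_I(i)=r_J(i)\in\Inv(w)$. If $d=\max(I\sd J)$ lies in $J$, then $w_I(d)=w_J(d)$, and so $r_J(d)=-r_I(d)$ is negative.

For $(iii)$, let $i'$ be the least position removed along a sequence of increasing flips from $I$ to $J$. Every inserted position exceeds $i'$. Thus nothing changes before $i'$, and $i'$ is removed but never inserted. It follows that $i'=i$ and $i\in I$.
\end{proof}

\begin{lemma}\label{lem:extreme}
Let $\sigma$ be a face. Among the facets containing $\sigma$, exactly one has no ascent outside $\sigma$, and it is the greatest of them. Exactly one has no descent outside $\sigma$, and it is the least of them.
\end{lemma}

\begin{proof}
The symmetric difference of two facets containing $\sigma$ is disjoint from $\sigma$. Uniqueness therefore follows from parts $(i)$ and $(ii)$ of Lemma~\ref{lem:difference}. Starting from any facet containing $\sigma$, we may flip ascents outside $\sigma$ until there are none left. This gives existence and maximality. Descents are treated in the same way.
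\end{proof}

Write $\max(\sigma)$ and $\min(\sigma)$ for these two facets. For $\sigma=\emptyset$ they are the greedy facets of~\cite{PS}.

\subsection{Flipping a set of ascents}

Fix a facet $I$. For $S\subseteq\Asc(I)$, define
\[
   t_I(S)\ :=\ \max(I\setminus S).
\]
By Lemma~\ref{lem:extreme}, $t_I$ is a poset map from the Boolean lattice of subsets of $\Asc(I)$ to $\Gamma(Q,w)$, and $t_I(S)=I$ if and only if $S=\emptyset$. Thus, for $J>I$, the collection
\[
   \Delta(I,J)\ :=\ \{S\subseteq\Asc(I)\mid t_I(S)\le J\}
\]
is a simplicial complex.

\begin{theorem}\label{thm:cone}
For facets $I<J$, the complex $\Delta(I,J)$ is a cone with apex $\min(I\sd J)$.
\end{theorem}

We need two lemmas. The first says that $t_I(S)$ is reached by flipping each element of $S$ once, from right to left. It is related to the greedy flip property of~\cite{PP,PS}.

\begin{lemma}\label{lem:greedy}
Let $S\subseteq\Asc(I)$.
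\begin{enumerate}
\item[$(i)$] Every element of $t_I(S)$ outside $I\setminus S$ is a descent of $t_I(S)$.
\item[$(ii)$] If $S\ne\emptyset$ and $i=\min S$, then $i$ is an ascent of $K=t_I(S\setminus\{i\})$, and $t_I(S)=K^i$. In particular, $i\notin t_I(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$. There is nothing to prove for $S=\emptyset$, so let $i$ and $K$ be as in $(ii)$, and put $\sigma=I\setminus S$. The facet $I$ has no descent outside $\sigma$, and so $I=\min(\sigma)$. If $L\neq I$ is a facet containing $\sigma$, then $I<L$, and Lemma~\ref{lem:difference}$(iii)$ shows that $\min(I\sd L)$ lies in $I\setminus L\subseteq S$. Hence
\begin{equation}\label{eq:agree}
   \text{all facets containing $\sigma$ agree before $i$.}
\end{equation}

Since $K$ contains $\sigma\cup\{i\}$, we have $r_K(i)=r_I(i)$, and $i$ is an ascent of $K$. Let $J=K^i$ and let $j$ be the inserted position. It suffices to show that all elements of $J\setminus\sigma$ are descents of $J$, for then $J=\max(\sigma)$ by Lemma~\ref{lem:extreme}.

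The position $j$ is a descent of $J$. Any other $d\in J\setminus\sigma$ lies in $K\setminus(\sigma\cup\{i\})$. It is a descent of $K$ by induction, and $d>i$ by~\eqref{eq:agree}. If $d>j$, then $r_J(d)=r_K(d)$ is negative by Proposition~\ref{prop:flip}.

There remains the case $i<d<j$. As $d$ is a descent of $K$, there is a position $e<d$ outside $K$ with $r_K(d)=-r_K(e)$. The facet $(K\setminus\{d\})\cup\{e\}$ contains $\sigma$, so~\eqref{eq:agree} gives $e\ge i$. Since $i\in K$, we have $i<e<d$. Put $u=w_K(i{-}1)$, and let $v$ be the product of the letters $s_l$ with $i<l<d$ and $l\notin K$. These letters form a reduced word, and $u^{-1}(r_K(e))$ is the inversion of $v$ belonging to the letter $s_e$. It is therefore positive, and
\[
   v(\alpha_{s_d})\ =\ u^{-1}(r_K(d))\ =\ -u^{-1}(r_K(e))
\]
is negative. That is, $\ell(vs_d)<\ell(v)$. Now $w_J(d{-}1)=us_iv$, and the lengths of the three factors add because $J$ is a facet. Hence $\ell(us_ivs_d)<\ell(us_iv)$, and $r_J(d)$ is negative.
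\end{proof}

For finite groups, the second lemma amounts to the existence of rising paths, which is due to Pilaud and Stump~\cite{PS}.

\begin{lemma}\label{lem:first}
If $I<J$ and $i=\min(I\sd J)$, then $i$ is an ascent of $I$ and $I^i\le J$.
\end{lemma}

\begin{proof}
Choose increasing flips $I=I_0\to I_1\to\dotsb\to J$. By Lemma~\ref{lem:difference}, there is an index $p$ such that $I_{p+1}=I_p^{\,i}$, all earlier flips remove positions greater than $i$, and $i$ is an ascent of each of $I_0,\dotsc,I_p$.

Let $q<p$ and write $I_{q+1}=I_q^{\,a}$, where $a>i$. Applied twice at the facet $I_q$, Lemma~\ref{lem:greedy}$(ii)$ gives $I_{q+1}^{\,i}=\max(I_q\setminus\{i,a\})$. The facet $I_q^{\,i}$ also contains $I_q\setminus\{i,a\}$, and so $I_q^{\,i}\le I_{q+1}^{\,i}$. Thus $I^i\le I_1^{\,i}\le\dotsb\le I_p^{\,i}\le J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Put $i=\min(I\sd J)$, which is an ascent of $I$. Let $S\in\Delta(I,J)$ with $i\notin S$, and put $K=t_I(S)$. Since $K\in[I,J]$, it agrees with $I$ and $J$ before $i$. If $S$ is nonempty, then $\min S$ lies in $I\setminus K$ by Lemma~\ref{lem:greedy}$(ii)$. Hence every element of $S$ exceeds $i$, and the same lemma gives $t_I(S\cup\{i\})=K^i$.

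On the other hand, $i\in I\setminus S\subseteq K$ and $i\notin J$. Thus $K<J$ and $i=\min(K\sd J)$. Lemma~\ref{lem:first} gives $K^i\le J$, and so $S\cup\{i\}\in\Delta(I,J)$.
\end{proof}

\section{The Intervals of $\Gamma(Q,w)$}\label{sec:intervals}

\subsection{Spherical pairs}

Call an ordered pair of facets $I,J$ \emph{spherical} if
\begin{equation}\label{eq:spherical}
   I\setminus J\subseteq\Asc(I),\qquad
   J\setminus I\subseteq\Des(J),\qquad\text{and}\qquad
   \Asc(I)\cap\Des(J)=\emptyset.
\end{equation}
These conditions involve only the roots of $I$ and of $J$, and make no reference to the order.

\begin{theorem}\label{thm:main}
Let $W$ be any Coxeter group, $Q$ any word in its generators, and $w\in W$. Let $I<J$ in $\Gamma(Q,w)$. The open interval $(I,J)$ is homotopy equivalent to a sphere of dimension $|I\setminus J|-2$ if the pair $I,J$ is spherical, and it is contractible otherwise. For arbitrary facets $I$ and $J$,
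\[
   \mu(I,J)\ =\ \begin{cases}
      (-1)^{|I\setminus J|}&\text{if the pair $I,J$ is spherical,}\\
      0&\text{otherwise.}
   \end{cases}
\]
\end{theorem}

The proof requires the fibers of $t_I$, which turn out to be intervals.

\begin{lemma}\label{lem:fibers}
For facets $I$ and $J$, the fiber $t_I^{-1}(J)$ is nonempty if and only if the first two conditions of~\eqref{eq:spherical} hold. In that case,
\[
   t_I^{-1}(J)\ =\ \{(I\setminus J)\cup T\mid T\subseteq\Asc(I)\cap\Des(J)\}.
\]
\end{lemma}

\begin{proof}
Let $S\subseteq\Asc(I)$. By Lemmas~\ref{lem:extreme} and~\ref{lem:greedy}$(i)$, we have $t_I(S)=J$ if and only if $J$ contains $I\setminus S$ and all its other elements are descents of $J$. The first requirement says that $I\setminus J\subseteq S$. The other elements of $J$ form the set $(J\setminus I)\cup(S\cap J)$, so the second says that $J\setminus I\subseteq\Des(J)$ and $S\cap J\subseteq\Des(J)$. Taking $T=S\cap J$ gives the lemma.
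\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The poset of nonempty faces of a simplicial complex is homeomorphic to that complex. By Theorem~\ref{thm:cone}, the map $t_I$ therefore satisfies~\eqref{eq:hyp} with $x=I$. For $J>I$, Proposition~\ref{prop:transfer} gives
\[
   (I,J)\ \simeq\ \Delta(I,J)\setminus t_I^{-1}(J).
\]
If the fiber is empty, then the right side is a cone. Otherwise, apply Lemma~\ref{lem:delete} with
\[
   S_0=I\setminus J\qquad\text{and}\qquad S_1=S_0\sqcup\bigl(\Asc(I)\cap\Des(J)\bigr),
\]
noting that the apex $\min(I\sd J)$ lies in $S_0$. We have $S_0=S_1$ exactly when the third condition of~\eqref{eq:spherical} holds. This determines the homotopy type, and hence $\mu(I,J)$, when $I<J$.

Finally, the pair $I,I$ is spherical, and a spherical pair $I,J$ satisfies $I\le t_I(I\setminus J)=J$. The formula for $\mu$ thus holds for all pairs.
\end{proof}

\begin{remark}
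In~\cite{PS}, a sequence of increasing flips is called falling if the removed positions decrease. A flip changes neither the positions nor the roots to the left of the position that it removes. Falling paths starting at $I$ are therefore indexed by the subsets $S$ of $\Asc(I)$, and by Lemma~\ref{lem:greedy} the path indexed by $S$ ends at $t_I(S)$. So the number of falling paths from $I$ to $J$ is either $0$ or $2^{|\Asc(I)\cap\Des(J)|}$. When there is more than one, their signs cancel.
\end{remark}

\begin{example}\label{ex:B2}
Let $W$ be the dihedral group of order $8$ with generators $s$ and $s'$. Let $Q=(s,s',s,s',s,s',s,s')$ and $w=ss'ss'$. There are twenty facets, of which the least is $I=1234$, and $\Asc(I)=I$. The facets $J>I$ with $\mu(I,J)\ne0$ are these.
\[
\begin{array}{c|ccccccc}
 J        &1245&1238&1458&1278&1678&4578&5678\\ \hline
 \Des(J)  &5   &8   &58  &78  &678 &578 &5678\\
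 \mu(I,J) &-1  &-1  &1   &1   &-1  &-1  &1
\end{array}
\]
The facet $2345$ is one flip away from $I$, but $3$ is a descent of it, so the M\"obius function vanishes there. Indeed, $1234<1245<2345$. This poset has two atoms, and its proper part is homotopy equivalent to a $2$-sphere.
\end{example}

\subsection{Multi-cluster orders}

Let $W$ be finite and irreducible, of rank $n\ge2$, with Coxeter number $h$ and longest element $w_0$. Split the generators into two sets, each consisting of commuting elements, and list these sets as words $c_+$ and $c_-$. Any alternating concatenation of $h$ such blocks is a reduced word for $w_0$~\cite[Chapter~V, \S6, Exercise~2]{Bo}. For $k\ge1$, let $Q_k=c_+c_-c_+\dotsb$ have $2k+h$ blocks. The subword complex of $Q_k$ and $w_0$ is the multi-cluster complex of~\cite{CLS} for the bipartite Coxeter element. For $k=1$ its flip order is a Cambrian lattice. Example~\ref{ex:B2} is the case $k=2$ in type $B_2$.

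\begin{corollary}\label{cor:multi}
The poset $\Gamma(Q_k,w_0)$ has $n$ atoms. Its proper part is homotopy equivalent to a sphere of dimension $kn-2$ if $2k\le h$, and it is contractible if $2k>h$.
\end{corollary}

\begin{proof}
Let $I$ consist of the positions in the first $2k$ blocks, and $J$ of those in the last $2k$ blocks. Both are facets with $kn$ elements. The roots $r_I(i)$ for $i\in I$ are simple, and the roots $r_J(j)$ for $j\in J$ are images of simple roots under $w_0$. Thus $\Asc(I)=I$ and $\Des(J)=J$, and these are the least and greatest facets. They form a spherical pair if and only if they are disjoint, that is, if and only if $4k\le 2k+h$.

An atom has the form $I^i$ for some $i\in I$. The inserted position lies beyond the first $2k$ blocks, so the descents of $I^i$ that lie in $I$ are the later positions of $I$ carrying the letter $s_i$. By Theorem~\ref{thm:main}, the interval $(I,I^i)$ is empty exactly when there are no such positions. This gives one atom for each generator.
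\end{proof}

\section{Hypergraphic Variations}\label{sec:hyper}

\subsection{The poset $P_\calH$}

Let $\calH$ be a collection of nonempty subsets of $[n]$. The \emph{hypergraphic polytope} of $\calH$ is the Minkowski sum of the simplices $\operatorname{conv}\{e_i\mid i\in H\}$ for $H\in\calH$. For $x\in\R^n$ and $H\in\calH$, let $\tau_H(x)$ be the set of indices $i\in H$ at which $x_i$ is least. The face of the polytope that minimizes the linear form $x$ is the sum of the simplices on the sets $\tau_H(x)$. We identify this face with the sequence $\tau(x)=(\tau_H(x))_{H\in\calH}$. Inclusion of faces is then componentwise inclusion.

A vertex is a sequence of singletons, which we write as $A=(A_H)$ with $A_H\in H$. The \emph{hypergraphic poset} $P_\calH$ is the set of vertices, where $A\le B$ if $A_H\le B_H$ for all $H\in\calH$. By a theorem of G\'elinas~\cite{Ge}, this agrees with the definition of Bergeron and Pilaud~\cite{BP}, which takes the transitive closure of the oriented edges of the polytope. For a face $\tau$, the sequences $\min\tau=(\min\tau_H)$ and $\max\tau=(\max\tau_H)$ are vertices of $\tau$, as one sees by perturbing $x$ in the directions $\pm(1,2,\dotsc,n)$.

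When $\calH$ is a graph, $P_\calH$ is a poset of regions of a hyperplane arrangement, and its open intervals are contractible or homotopy spheres by work of Edelman and Walker~\cite{EW}. Barnard and McConville~\cite{BM} considered the M\"obius function in the case of graph associahedra. The following theorem places no condition on $\calH$.

\begin{theorem}\label{thm:hyper}
For $A<B$ in $P_\calH$, the open interval $(A,B)$ is homotopy equivalent to the poset of faces $\tau$ with $\min\tau=A$ and $A<\max\tau<B$. Moreover,
\[
   \mu(A,B)\ =\ \sum_{\substack{\min\tau=A\\ \max\tau=B}}(-1)^{\dim\tau}.
\]
\end{theorem}

We verify~\eqref{eq:hyp} by passing from faces to points of $\R^n$. Two elementary observations are needed. First, $\tau(x')\subseteq\tau(x)$ for all $x'$ close enough to $x$. Second, if $\tau_H(x)$ meets $\tau_H(x')$, then
\begin{equation}\label{eq:segment}
   \tau_H\bigl(\lambda x+(1{-}\lambda)x'\bigr)\ =\ \tau_H(x)\cap\tau_H(x')\qquad\text{for $0<\lambda<1$.}
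\end{equation}

\begin{lemma}\label{lem:points}
Let $\calC$ be a set of faces, ordered by inclusion. If $X=\{x\in\R^n\mid\tau(x)\in\calC\}$ is contractible, then so is $\calC$.
\end{lemma}

\begin{proof}
McCord's theorem~\cite{Mc} states that if a space $X$ maps to a finite poset, and the preimage of every principal order ideal is open and contractible, then $X$ has the weak homotopy type of the order complex. Consider the map $\tau\colon X\to\calC$. The preimage of the ideal generated by $\tau(x)$ is open in $X$ by the first observation, and it is star-shaped about $x$ by~\eqref{eq:segment}. Hence the order complex of $\calC$ is weakly contractible, and so contractible.
\end{proof}

The contraction below takes coordinatewise minima, which is the basic operation of tropical convexity~\cite{DS}.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\calF$ be the poset of faces $\tau$ with $\min\tau=A$. Its minimum is the vertex $A$. The map $\tau\mapsto\max\tau$ is a poset map from $\calF$ to $P_\calH$, and only $A$ is sent to $A$. The intervals $[A,\tau]$ of $\calF$ are intervals in the face lattice of a polytope, so $\mu_\calF(A,\tau)=(-1)^{\dim\tau}$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:points}, it suffices to show for every $B>A$ that
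\[
   Z\ :=\ \{x\in\R^n\mid \min\tau(x)=A\ \text{ and }\ A<\max\tau(x)\le B\}
\]
is contractible. This set lies in the nonempty set
\[
   N\ :=\ \{x\in\R^n\mid \min\tau(x)=A\ \text{ and }\ \max\tau(x)\le B\},
\]
which is convex by~\eqref{eq:segment}.

Choose $y\in\R^n$ with $\tau(y)=B$. For $x\in N$, put
\[
   c(x):=\max\{x_{A_H}-y_{B_H}\mid A_H\ne B_H\}
   \qquad\text{and}\qquad
   \rho(x)_i:=\min\bigl(x_i,\,y_i+c(x)\bigr).
\]
The map $\rho\colon N\to\R^n$ is continuous. We compute $\tau_H(\rho(x))$.

If $A_H=B_H$, then $\tau_H(x)=\tau_H(y)=\{A_H\}$, and so $\tau_H(\rho(x))=\{A_H\}$. If $A_H<B_H$, then $x_{A_H}\le y_{B_H}+c(x)$. In this case $\tau_H(\rho(x))$ is $\tau_H(x)$ when the inequality is strict, and it is $\tau_H(x)\cup\{B_H\}$ when it is an equality. Equality holds for at least one such $H$.

It follows that $\rho$ maps $N$ into $Z$, and that $\tau(x)\subseteq\tau(\rho(x))$. By~\eqref{eq:segment}, the segment from a point $x\in Z$ to $\rho(x)$ stays in $Z$. The identity of $Z$ is thus homotopic to a map that factors through the convex set $N$, and so $Z$ is contractible.
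\end{proof}

\subsection{Intervals with prescribed homotopy type}

The fibers in Lemma~\ref{lem:fibers} are intervals, which is why only spheres occur in Theorem~\ref{thm:main}. For hypergraphs, the fibers can be much more complicated as soon as sets of size three are allowed.

\begin{theorem}\label{thm:universal}
Let $K$ be a simplicial complex with $p\ge1$ vertices and $q$ maximal faces. There is a hypergraph $\calH$ on $2p+q+2$ points, whose members have size $2$ or $3$, such that some open interval of $P_\calH$ is homotopy equivalent to the $(p{+}1)$-fold suspension of $K$.
\end{theorem}

\begin{proof}
Let $K$ have vertex set $[p]$ and maximal faces $F_1,\dotsc,F_q$. Let $G$ be the bipartite graph on $[p]\sqcup[q]$ in which $a\in[p]$ is joined to $b\in[q]$ when $a\notin F_b$. The complex $\Ind(G)$ of independent sets of $G$ is homotopy equivalent to the suspension of $K$, by a result of Nagel and Reiner~\cite{NR}.

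Name the points, in increasing order,
\[
   u_1<\dotsb<u_p<z<v_1<\dotsb<v_q<z'<u'_1<\dotsb<u'_p.
\]
Let $\calH$ consist of the sets $\{u_a,z,u'_a\}$ for $a\in[p]$, the sets $\{z,v_b,z'\}$ for $b\in[q]$, and the sets $\{u_a,v_b\}$ for the edges $ab$ of $G$. Let $A$ be the vertex that selects the least element of each set. We have $\min\tau(x)=A$ if and only if
\[
   x_{u_a}\le x_z,\qquad x_z\le x_{v_b},\qquad x_{u_a}\le x_{u'_a},\qquad x_z\le x_{z'}
\]
for all $a$ and $b$, since the inequalities $x_{u_a}\le x_{v_b}$ then follow. The pairs $u_az$, $zv_b$, $u_au'_a$, and $zz'$ are the edges of a tree. Any set $S$ of these edges is therefore the set of equalities for some such $x$, and $S$ and $\tau(x)$ determine one another. This identifies the faces $\tau$ having $\min\tau=A$ with the Boolean lattice of all such sets $S$. Write $t(S)$ for $\max\tau$.

Let $S_0$ consist of the $p+1$ edges $u_au'_a$ and $zz'$, and put $B=t(S_0)$. The vertex $B$ selects the greatest element of each set of size $3$ and the least element of each set of size $2$. Now $t(S)$ selects $v_b$ from $\{u_a,v_b\}$ exactly when $S$ contains both $u_az$ and $zv_b$. Identifying $u_az$ with $a$ and $zv_b$ with $b$, we see that $t(S)\le B$ if and only if $S\setminus S_0$ is independent in $G$. In that case, $t(S)=B$ if and only if $S\supseteq S_0$.

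By Theorem~\ref{thm:hyper}, the interval $(A,B)$ is homotopy equivalent to the join of $\Ind(G)$ with the boundary of the simplex $S_0$. This boundary is a sphere of dimension $p-1$, so the join is the $p$-fold suspension of $\Ind(G)$.
\end{proof}

In particular, intervals in hypergraphic posets can have arbitrary torsion in their homology. Taking $K$ to consist of $p$ isolated points gives $|\mu(A,B)|=p-1$, so their M\"obius functions are unbounded.

\begin{thebibliography}{99}

\bibitem{BM}
E.~Barnard and T.~McConville, \emph{Lattices from graph associahedra and subalgebras of the Malvenuto--Reutenauer algebra}, Algebra Universalis \textbf{82} (2021).

\bibitem{BP}
N.~Bergeron and V.~Pilaud, \emph{Interval hypergraphic lattices}, arXiv preprint, 2024.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

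\bibitem{BW}
A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets. II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{Bo}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{CLS}
C.~Ceballos, J.-P.~Labb\'e, and C.~Stump, \emph{Subword complexes, cluster complexes, and generalized multi-associahedra}, J. Algebraic Combin. \textbf{39} (2014), 17--51.

\bibitem{DS}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

\bibitem{EW}
P.~Edelman and J.~Walker, \emph{The homotopy type of hyperplane posets}, Proc. Amer. Math. Soc. \textbf{94} (1985), 221--225.

\bibitem{Ge}
F.~G\'elinas, \emph{Source characterization of the hypergraphic posets}, arXiv preprint, 2025.

\bibitem{He}
P.~Hersh, \emph{Posets arising as $1$-skeleta of simple polytopes, the nonrevisiting path conjecture, and poset topology}, Discrete Comput. Geom. \textbf{71} (2024).

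\bibitem{KM}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{LW}
A.~Li and S.~Wang, \emph{M\"obius traces and region orders}, arXiv:2612.43465.

\bibitem{McC}
T.~McConville, \emph{Homotopy type of intervals of the second higher Bruhat orders}, Order \textbf{35} (2018), 515--524.

\bibitem{Mc}
M.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem{NR}
U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R3.

\bibitem{PP}
V.~Pilaud and M.~Pocchiola, \emph{Multitriangulations, pseudotriangulations and primitive sorting networks}, Discrete Comput. Geom. \textbf{48} (2012), 142--191.

\bibitem{PS}
V.~Pilaud and C.~Stump, \emph{EL-labelings and canonical spanning trees for subword complexes}, Discrete Geometry and Optimization, Fields Inst. Commun., vol.~69, Springer, 2013, pp.~213--248; arXiv:1210.1435.

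\bibitem{PS2}
V.~Pilaud and C.~Stump, \emph{Brick polytopes of spherical subword complexes and generalized associahedra}, Adv. Math. \textbf{276} (2015), 1--61.

\bibitem{Qu}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Re}
N.~Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{St}
C.~Stump, \emph{A new perspective on $k$-triangulations}, J. Combin. Theory Ser.~A \textbf{118} (2011), 1794--1800.

\end{thebibliography}

\end{document}
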